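\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{define}{Definition}

\newcommand{\tl}{\mathbf{tl}}
\newcommand{\tb}{\mathbf{tb}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Optimal Additive Spanners of Bounded Tree-length Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An \emph{additive $\beta$-spanner} of a graph is a spanning subgraph in which no distance grows by more than $\beta$. Dourisboure, Dragan, Gavoille and Yan (2007) showed that every $n$-vertex graph of tree-length $\delta$ has an additive $2\delta$-spanner with $O(\delta n+n\log n)$ edges, whereas additive $(\delta-1)$-spanners may need $n^{1+\Omega(1/\delta)}$ edges. We close this gap. For every $\delta$, there are graphs of tree-length at most $\delta$ in which every additive $(2\delta-1)$-spanner, and even every multiplicative $2\delta$-spanner, has $n^{1+\Omega(1/\delta^2)}$ edges. Hence $2\delta$ is exactly the least additive error attainable with $n^{1+o(1)}$ edges. We also remove the dependence of the size on $\delta$: in polynomial time, one can obtain error $(2+o(1))\delta$ with $O(n\log n)$ edges, and error $(4+\eps)\delta$ with $O(n/\eps)$ edges. This answers a question of Dragan and Abu-Ata (2014).
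\end{abstract}

\section{Introduction}
A spanning subgraph $H$ of a connected graph $G$ is a (\emph{multiplicative}) \emph{$t$-spanner} if $\dist_H(u,v)\leq t\cdot\dist_G(u,v)$ for all vertices $u,v$. It is an \emph{additive $\beta$-spanner} if $\dist_H(u,v)\leq \dist_G(u,v)+\beta$ for all $u,v$. We call $t$ the \emph{stretch} and $\beta$ the \emph{surplus}. Every additive $\beta$-spanner is a $(\beta+1)$-spanner. The \emph{tree-length} of a graph, introduced by Dourisboure and Gavoille~\cite{DG07}, is the least $\delta$ for which it has a tree decomposition whose bags have diameter at most $\delta$. We study the following question.

\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
For fixed $\delta$, what is the least integer $\beta(\delta)$ such that every $n$-vertex graph of tree-length at most $\delta$ has an additive $\beta(\delta)$-spanner with $n^{1+o(1)}$ edges?
\end{minipage}}
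\medskip

Some restriction on the graph is needed for such a surplus to exist. Every graph has a $(2k-1)$-spanner with $O(n^{1+1/k})$ edges~\cite{ADDJS93}, but Abboud and Bodwin~\cite{AB17} proved that no constant surplus can be guaranteed with $O(n^{4/3-\eps})$ edges. Chordal graphs, which are the graphs of tree-length one, behave much better. Peleg and Sch\"affer~\cite{PS89} showed that they have $3$-spanners with $O(n\log n)$ edges, although their $2$-spanners may need $\Omega(n^{3/2})$ edges. Chepoi, Dragan and Yan~\cite{CDY05} found additive $4$-spanners of linear size for them. For arbitrary tree-length $\delta$, Dourisboure, Dragan, Gavoille and Yan~\cite{DDGY07} constructed additive $2\delta$-spanners with $O(\delta n+n\log n)$ edges and additive $4\delta$-spanners with $O(\delta n)$ edges. They also proved that $\delta$-spanners may need $n^{1+\Omega(1/\delta)}$ edges. Thus $\delta\leq\beta(\delta)\leq 2\delta$, and to our knowledge the value was known only for $\delta=1$.

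A second issue is that both size bounds of~\cite{DDGY07} grow with $\delta$. A graph with a \emph{tree $k$-spanner}, that is, a $k$-spanner that is a tree, has tree-length at most $k$~\cite{DK14}. Dragan and Abu-Ata~\cite{DA14} asked whether, given such a graph, one can construct in polynomial time an additive $O(k)$-spanner with $O(n)$ or $O(n\log n)$ edges, independently of $k$. They obtained surplus $O(k\log n)$ with $n\log n$ edges. Bendele and Rautenbach~\cite{BR22} later obtained surplus $O(k\log n)$ with a single tree.

In this paper we settle both questions. Our main result is a lower bound for every stretch between $\delta$ and $2\delta$.

\begin{theorem}\label{thm:lower}
Fix positive integers $\delta$ and $t$ with $\delta\leq t\leq 2\delta$, and let
$$\gamma=\frac{2\delta+1-t}{\delta(t+1)}.$$
For every sufficiently large $n$, there is an $n$-vertex graph of tree-length at most $\delta$ in which every $t$-spanner has $\Omega(n^{1+\gamma}/\log^3 n)$ edges. Moreover, this graph has a tree $(2\delta+1)$-spanner.
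\end{theorem}

For $t=2\delta$ we have $\gamma=1/(\delta(2\delta+1))>0$. Together with the upper bound of~\cite{DDGY07}, which also follows from Theorem~\ref{thm:log} below, this gives the exact threshold.

\begin{corollary}\label{cor:threshold}
$\beta(\delta)=2\delta$ for every $\delta\geq 1$. Likewise, the least multiplicative stretch that can be guaranteed with $n^{1+o(1)}$ edges on graphs of tree-length at most $\delta$ is $2\delta+1$.
\end{corollary}

For $\delta\leq t\leq(2-\eps)\delta$ we have $\gamma\geq\eps/(t+1)$, while all graphs have $t$-spanners with $O(n^{1+2/t})$ edges. In this range, therefore, $\gamma$ is optimal up to a factor $O(1/\eps)$.

The graphs behind Theorem~\ref{thm:lower} consist of a core of diameter $\delta$ and an independent set of vertices attached to it. For $\delta=1$ this is a split graph, as in the lower bound of~\cite{PS89}. A breadth-first search tree joins all pairs of the core by paths of length at most $2\delta$. We show that if the core is a random graph of suitable density, then no sparse subgraph saves even one edge on this bound for more than a small fraction of the pairs. The reason is spectral. The core has degree about $\Delta=n^{1/\delta}$, but in a sparse subgraph the number of walks grows only by a factor of about $\sqrt{\Delta}$ per step. We then attach the remaining vertices at random, so that no sparse subgraph can be tailored to the pairs that matter.

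Our next two results are upper bounds whose sizes do not depend on $\delta$. They also apply to the \emph{tree-breadth} $\tb(G)$, which is defined like the tree-length $\tl(G)$ with radius in place of diameter and satisfies $\tb(G)\leq\tl(G)$. Neither algorithm needs a tree decomposition as input.

\begin{theorem}\label{thm:linear}
Given a connected graph $G$ and $\eps>0$, one can construct in polynomial time an additive spanner with surplus at most $(1+\eps)\min\{4\tl(G),6\tb(G)\}$ and fewer than $(1+1/\eps)n$ edges.
\end{theorem}

\begin{theorem}\label{thm:log}
Given a connected graph $G$ and $\eps>0$, one can construct in polynomial time an additive spanner with surplus at most $2(1+\eps)\tb(G)$ and $n\log n+O(n+n/\eps)$ edges. If $\eps\cdot\tb(G)<2$, then the surplus is at most $2\tb(G)$.
\end{theorem}

By Theorems~\ref{thm:lower} and~\ref{thm:log}, the threshold for graphs of tree-breadth at most $\rho$ is $2\rho$ as well. A graph with a tree $k$-spanner has tree-breadth at most $\lceil k/2\rceil$~\cite{DK14}. Taking $\eps=1$ in Theorem~\ref{thm:linear} and $\eps=1/\log n$ in Theorem~\ref{thm:log}, we obtain a positive answer to the question of Dragan and Abu-Ata.

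\begin{corollary}\label{cor:tree}
Given a graph that has a tree $k$-spanner, one can construct in polynomial time an additive $8k$-spanner with fewer than $2n$ edges, and an additive $(1+1/\log n)(k+1)$-spanner with $O(n\log n)$ edges.
\end{corollary}

The two algorithms refine the constructions of~\cite{DDGY07}, which rely on breadth-first layerings and on balanced separators of small diameter. Those constructions may pay for a path of length $\Theta(\delta)$ at every vertex. We show that a small loss in the surplus allows us to pay only at $O(n/(\eps\delta))$ vertices.

\section{Basic definitions and preliminaries}\label{sec:defs}
\noindent
{\bf Graphs.}
All graphs are finite, simple, undirected and unweighted. A graph for which we seek a spanner is connected and has $n\geq2$ vertices. We write $G[U]$ for the subgraph induced by $U\subseteq V(G)$ and $G-U$ for $G[V(G)\setminus U]$. The \emph{ball} $N_G^r[v]$ is the set of vertices at distance at most $r$ from $v$. The \emph{diameter} of $U$ is the largest distance in $G$ between two of its vertices. The \emph{radius} of $U$ is the least $r$ such that $U\subseteq N^r_G[c]$ for some $c\in V(G)$; such a vertex $c$ is a \emph{center} of $U$ and need not belong to $U$. A spanning subgraph $H$ is a $t$-spanner if and only if $\dist_H(u,v)\leq t$ for every edge $uv$ of $G$. We write $\log$ for the binary logarithm and $\ln$ for the natural one.

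\medskip
\noindent
{\bf Tree decompositions.}
A \emph{tree decomposition} of $G$ consists of a tree $T$ and \emph{bags} $X_i\subseteq V(G)$, $i\in V(T)$, such that the ends of each edge lie in a common bag, and the nodes whose bags contain a given vertex form a nonempty subtree of $T$. Consequently, if $G[U]$ is connected, then the nodes whose bags meet $U$ form a subtree. The \emph{length} of the decomposition is the largest diameter of a bag, and its \emph{breadth} is the largest radius of a bag. The parameters $\tl(G)$ and $\tb(G)$ are the minimum length and the minimum breadth of a tree decomposition of $G$. A decomposition of breadth $\rho$ has length at most $2\rho$.

\medskip
\noindent
{\bf Matrices.}
We denote the adjacency matrix of a graph $F$ by $A_F$, the all-ones matrix by $J$, and the spectral norm by $\|\cdot\|$. Passing to a submatrix does not increase the norm. We also use the following standard facts.
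\begin{itemize}
\item[(M1)] If $0\leq B\leq B'$ entrywise, then $\|B\|\leq\|B'\|$.
\item[(M2)] If $B\geq0$ has row sums at most $a$ and column sums at most $b$, then $\|B\|\leq\sqrt{ab}$.
\item[(M3)] A matrix divided into $h\times h$ blocks, each of norm at most $b$, has norm at most $hb$.
\end{itemize}

\medskip
\noindent
{\bf Random graphs.}
We need two published results on the binomial random graph $G(N,p)$. Each of them holds with probability tending to $1$ as $N\to\infty$.
\begin{itemize}
\item[(R1)] If $\delta\geq2$ is fixed and $p^\delta N^{\delta-1}=3\ln N$, then $G(N,p)$ has diameter at most $\delta$ (Bollob\'as~\cite{Bol81}).
\item[(R2)] If $pN\geq\ln N$, then the adjacency matrix $A$ of $G(N,p)$ satisfies $\|A-\mathbb{E}A\|\leq C_0\sqrt{pN}$, where $C_0$ is an absolute constant (Lei and Rinaldo~\cite[Theorem~5.2]{LR15}).
\end{itemize}

\section{Spanners of stretch at most $2\delta$}\label{sec:lower}
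In this section we prove Theorem~\ref{thm:lower}. Throughout, $\delta$, $t$ and $\gamma$ are as in its statement, and $N$ is sufficiently large in terms of $\delta$. We first choose the core and bound the norm of its sparse subgraphs.

\subsection{Properties of the core}

\begin{lemma}\label{lem:core}
There are a graph $Q$ on $N$ vertices and a number $\Delta$ such that $Q$ has diameter at most $\delta$,
$$N^{1/\delta}\leq\Delta\leq(3N\ln N)^{1/\delta}\qquad\text{and}\qquad \Big\|A_Q-\frac{\Delta}{N}J\Big\|\leq C\sqrt{\Delta},$$
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
For $\delta=1$, take the complete graph and $\Delta=N$. Then $\|A_Q-J\|=1$. For $\delta\geq2$, let $\Delta=(3N\ln N)^{1/\delta}$ and $p=\Delta/N$. The hypotheses of (R1) and (R2) hold, so some graph $Q$ satisfies both conclusions. The expected adjacency matrix is $pJ-pI$, and hence $\|A_Q-pJ\|\leq C_0\sqrt{\Delta}+1$. In both cases $C=C_0+1$ suffices.
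\end{proof}

We fix such $Q$ and $\Delta$. The next lemma says that a subgraph of $Q$ of small average degree has norm not much larger than $\sqrt\Delta$, however unevenly its edges are spread. Its proof uses the familiar device of grouping vertices into dyadic classes.

\begin{lemma}[Sparse Subgraph Lemma]\label{lem:norm}
Let $s\geq 1$, and let $F$ be a subgraph of $Q$ with at most $sN$ edges. Then
$$\|A_F\|\leq (C+2)(1+\log N)\sqrt{s\Delta}.$$
\end{lemma}

\begin{proof}
For $0\leq i\leq\lfloor\log N\rfloor$, let $V_i$ be the set of vertices whose degree in $F$ lies in $[2^i,2^{i+1})$. These sets partition the non-isolated vertices of $F$. Since the degrees sum to at most $2sN$, we have $|V_i|\leq 2sN/2^i$. Let $B$ be the block of $A_F$ with rows $V_i$ and columns $V_j$, and put $x=2^{(i+j)/2}$.

The row sums of $B$ are at most $2^{i+1}$ and its column sums are at most $2^{j+1}$. By (M2),
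$$\|B\|\leq 2x.$$
Also, $B$ is entrywise at most the corresponding block of $A_Q$. The corresponding block of $J$ has norm $\sqrt{|V_i||V_j|}$. By (M1) and Lemma~\ref{lem:core},
$$\|B\|\leq C\sqrt\Delta+\frac{\Delta}{N}\sqrt{|V_i||V_j|}\leq C\sqrt{\Delta}+\frac{2s\Delta}{x}.$$
We use the first bound if $x\leq\sqrt{s\Delta}$ and the second one otherwise. In either case $\|B\|\leq(C+2)\sqrt{s\Delta}$. There are at most $1+\log N$ classes, so (M3) completes the proof.
\end{proof}

\subsection{Candidates and covered pairs}
Let $K=V(Q)$, and let $L$ be a set of $N$ new vertices. Put
$$s=\Big\lfloor \frac{N^{\gamma}}{\ln^2N}\Big\rfloor\qquad\text{and}\qquad m=\Big\lfloor\frac{sN}{8\ln (2N)}\Big\rfloor .$$
Since $t\geq\delta$, we have $2\delta+1-t\leq t+1$ and thus $0<\gamma\leq1/\delta$. Therefore $1\leq s\leq\Delta$.

We shall join $L$ to $K$ by $s$ perfect matchings. Before choosing them, we describe a family of graphs that contains every sparse spanner of every possible outcome.

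\begin{define}
A \emph{candidate} is a graph $H$ on the vertex set $K\cup L$ such that
\begin{itemize}
\item[i)] $H$ has at most $m$ edges,
\item[ii)] $H[K]$ is a subgraph of $Q$, and $H[L]$ has no edges,
\item[iii)] every vertex is incident with at most $s$ of the edges between $K$ and $L$.
\end{itemize}
A pair $(v,u)\in L\times K$ is \emph{covered} by $H$ if $\dist_H(v,u)\leq t$.
\end{define}

\begin{lemma}\label{lem:pairs}
Every candidate covers at most $N^2/4$ pairs.
\end{lemma}

\begin{proof}
Let $H$ be a candidate. The graph $H[K]$ has at most $m\leq sN$ edges, so Lemma~\ref{lem:norm} applies to it. By iii) and (M2), the edges between $K$ and $L$ form a graph whose adjacency matrix has norm at most $s$, and $s\leq\sqrt{s\Delta}$. Hence, for an absolute constant $C_1$,
$$\|I+A_H\|\leq 1+s+(C+2)(1+\log N)\sqrt{s\Delta}\leq C_1\sqrt{s\Delta}\,\ln N .$$

The matrix $(I+A_H)^{t-1}$ is nonnegative, and its $(w,u)$-entry is at least $1$ whenever $\dist_H(w,u)\leq t-1$. The number of such ordered pairs $(w,u)$ is therefore at most
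$$\mathbf{1}^{\mathsf T}(I+A_H)^{t-1}\mathbf{1}\leq 2N\,\|I+A_H\|^{t-1}.$$
If $(v,u)$ is covered, then $v$ has a neighbor $w$ with $\dist_H(w,u)\leq t-1$. By ii) we have $w\in K$, and by iii) there are at most $s$ choices of $v$ for a given $w$. So the number of covered pairs is at most
\begin{equation}\label{eq:count}
2N\,(C_1\ln N)^{t-1}\,s^{(t+1)/2}\,\Delta^{(t-1)/2}.
\end{equation}
By the choice of $s$ and $\gamma$, and because $t-1<2\delta$,
$$s^{(t+1)/2}\leq \frac{N^{(2\delta+1-t)/(2\delta)}}{(\ln N)^{t+1}}\qquad\text{and}\qquad \Delta^{(t-1)/2}\leq 3N^{(t-1)/(2\delta)}\ln N .$$
The two exponents of $N$ add up to $1$. Thus (\ref{eq:count}) is at most $6C_1^{t-1}N^2/\ln N$, which is less than $N^2/4$ for large $N$.
\end{proof}

We say that $H$ \emph{covers} a bijection $\pi\colon L\to K$ if it covers $(v,\pi(v))$ for every $v\in L$.

\begin{lemma}\label{lem:match}
There are bijections $\pi_1,\ldots,\pi_s\colon L\to K$ such that no candidate covers all of them.
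\end{lemma}

\begin{proof}
Choose the bijections uniformly and independently. Fix a candidate $H$, and let $r_v$ be the number of covered pairs whose first entry is $v\in L$. By Lemma~\ref{lem:pairs} and the inequality of arithmetic and geometric means, the number of bijections covered by $H$ is at most
$$\prod_{v\in L}r_v\leq\Big(\frac1N\sum_{v\in L}r_v\Big)^N\leq (N/4)^N.$$
Since $N!\geq(N/e)^N$, the probability that $H$ covers all of $\pi_1,\ldots,\pi_s$ is at most $(e/4)^{sN}$.

The family of candidates does not depend on the bijections. By i), it has at most
$$\Big(\binom{2N}{2}+1\Big)^m\leq(2N)^{2m}\leq e^{sN/4}$$
members. As $\ln(4/e)>1/4$, the probability that some candidate covers all the bijections is less than $1$.
\end{proof}

\subsection{The construction}
We can now prove the lower bound.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose first that $n=2N$. Take the bijections from Lemma~\ref{lem:match}. Let $G$ be obtained from $Q$ by adding the vertices of $L$ and the edges $v\pi_i(v)$ for $v\in L$ and $1\leq i\leq s$. An edge that arises more than once is included only once.

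\medskip
\noindent
{\bf Tree-length.} Let $T$ be a star. Its center has the bag $K$, and for each $v\in L$ it has a leaf with the bag $N_G^1[v]$. This is a tree decomposition of $G$. Any two vertices of $K$ are at distance at most $\delta$, and the bag $N_G^1[v]$ consists of $v$ and its neighbors, all of which lie in $K$. Hence every bag has diameter at most $\delta$.

\medskip
\noindent
{\bf Size of a spanner.} Suppose that $H$ is a $t$-spanner of $G$ with at most $m$ edges. Then $H$ is a candidate, because $G$ itself satisfies ii) and iii). Each $v\pi_i(v)$ is an edge of $G$, so $\dist_H(v,\pi_i(v))\leq t$. Thus $H$ covers all of $\pi_1,\ldots,\pi_s$, contrary to Lemma~\ref{lem:match}. It follows that every $t$-spanner has more than $m=\Omega(n^{1+\gamma}/\log^3n)$ edges.

\medskip
\noindent
{\bf Tree spanner.} Take a breadth-first search tree of $Q$, and attach every $v\in L$ by the edge $v\pi_1(v)$. In the resulting tree, any two vertices of $K$ are at distance at most $2\delta$. Every vertex of $L$ is therefore at distance at most $2\delta+1$ from every vertex of $K$. Hence this tree is a $(2\delta+1)$-spanner.

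\medskip
For odd $n$, add a pendant vertex to the graph on $n-1$ vertices. All three properties are preserved.
\end{proof}

\section{Spanners whose size is independent of the tree-length}\label{sec:upper}
In this section we prove Theorems~\ref{thm:linear} and~\ref{thm:log}.

\subsection{Spanners of linear size}
Fix a vertex $a$ of $G$, and let $\ell(v)=\dist_G(a,v)$. The $i$th \emph{layer} is the set $L_i=\{v\mid \ell(v)=i\}$. A \emph{class} of $L_i$ is the intersection of $L_i$ with a component of $G[\{v\mid\ell(v)\geq i\}]$. The classes form the \emph{layering partition} of $G$~\cite{BCD99,CD00}. Let $R$ be the largest radius of a class. Bounds of the following kind are known~\cite{DDGY07,DK14}; we include the short proof.

\begin{lemma}\label{lem:class}
$R\leq\min\{2\tl(G),3\tb(G)\}$.
\end{lemma}

\begin{proof}
Consider a tree decomposition of length $\lambda$ and breadth $\rho$, rooted at a node whose bag contains $a$. Let $Y=L_i\cap D$ be a class, where $D$ is a component of $G[\{v\mid\ell(v)\geq i\}]$. The nodes whose bags meet $D$ form a subtree. Let $X$ be the bag of its topmost node, and choose $w\in X\cap D$.

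Let $u\in Y$, and let $P$ be a shortest path from $u$ to $a$. The nodes whose bags meet $P$ form a subtree that contains both the root and a node at or below the node of $X$. Hence $P$ contains a vertex $x\in X$. We have $\ell(x)\geq\ell(w)-\lambda\geq i-\lambda$, and so $\dist_G(u,x)=i-\ell(x)\leq\lambda$.

Thus every vertex of $Y$ is within distance $\lambda$ of $X$, and $Y$ has radius at most $\lambda+\rho$. This is at most $2\lambda$ and at most $3\rho$. The lemma follows by applying these bounds to decompositions of minimum length and of minimum breadth, respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
We compute all distances in $G$, the classes, a center of each class, and $R$. This takes polynomial time. Let $r=\max\{1,\lceil\eps R\rceil\}$, so that $r-1\leq\eps R$ and $R/r\leq1/\eps$.

\medskip
\noindent
{\bf Construction.} As in Baker's shifting technique~\cite{Bak94}, choose $b\in\{0,\ldots,r-1\}$ such that the layers $L_i$ with $i\equiv b\pmod r$ contain at most $n/r$ vertices in total. We call these layers \emph{selected}. The spanner $H$ consists of a breadth-first search tree rooted at $a$ and, for every vertex of a selected layer, a shortest path in $G$ from that vertex to the center of its class. Hence
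$$|E(H)|\leq n-1+Rn/r<(1+1/\eps)n.$$

\medskip
\noindent
{\bf Surplus.} Let $P$ be a shortest path between vertices $u$ and $v$, and let $h$ be the minimum of $\ell$ on $P$. Then
\begin{equation}\label{eq:layers}
\dist_G(u,v)\geq(\ell(u)-h)+(\ell(v)-h).
\end{equation}
If $h<b$, then the search tree and (\ref{eq:layers}) give
$$\dist_H(u,v)\leq\ell(u)+\ell(v)\leq\dist_G(u,v)+2(r-1).$$
Otherwise, there is a selected layer $L_i$ with $h-r<i\leq h$. Let $u'$ and $v'$ be the ancestors of $u$ and $v$ in $L_i$ in the search tree, where a vertex counts as its own ancestor. The tree path from $u'$ to $u$, the path $P$, and the tree path from $v$ to $v'$ use only vertices with $\ell\geq i$. So $u'$ and $v'$ lie in the same class, and $\dist_H(u',v')\leq2R$. By (\ref{eq:layers}),
$$\dist_H(u,v)\leq(\ell(u)-i)+2R+(\ell(v)-i)\leq\dist_G(u,v)+2R+2(r-1).$$
In both cases the surplus is at most $2(1+\eps)R$. It remains to apply Lemma~\ref{lem:class}.
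\end{proof}

\subsection{Spanners with nearly optimal surplus}
We use the following weighted form of a separator lemma of Dragan and K\"ohler~\cite{DK14}.

\begin{lemma}\label{lem:sep}
If $\tb(G)\leq\rho$ and $U\subseteq V(G)$, then there is a vertex $c$ such that every component of $G-N^\rho_G[c]$ contains at most $|U|/2$ vertices of $U$.
\end{lemma}

\begin{proof}
Take a tree decomposition of breadth at most $\rho$. Suppose that for every node $i$, some component $D_i$ of $G-X_i$ contains more than half of $U$. The nodes whose bags meet $D_i$ lie in one component of $T-i$; let $i$ choose the edge of $T$ leading to that component. Since $T$ has more nodes than edges, some edge $ij$ is chosen by both of its ends. The bags meeting $D_i$ and the bags meeting $D_j$ lie on opposite sides of this edge, so $D_i\cap D_j=\emptyset$. This is impossible, as each of the two sets contains more than half of $U$. Hence some bag has the required separation property, and so does any ball that contains it.
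\end{proof}

The idea of the algorithm is to group the vertices into small connected cells and to remove whole cells during the separator recursion. Each cell then needs only one long path.

\begin{proof}[Proof of Theorem~\ref{thm:log}]
We describe a procedure that receives a positive integer $\rho$ and succeeds whenever $\rho\geq\tb(G)$. We run it for $\rho=1,2,\ldots$ and return the first successful result. That result is obtained for some $\rho\leq\tb(G)$. Let $r=\lfloor\eps\rho/2\rfloor$.

\medskip
\noindent
{\bf Cells.} Choose greedily an inclusion-maximal set $Z$ of vertices at pairwise distance greater than $r$. Grow a breadth-first search forest from $Z$ and put its edges into $H$. The vertex sets of its trees are the \emph{cells}. Each cell is connected and has a root in $Z$. By the maximality of $Z$, every vertex is within distance $r$ of its root in $H$.

Suppose that $|Z|\geq2$. The balls of radius $\lfloor r/2\rfloor$ around the vertices of $Z$ are pairwise disjoint. Each of them contains the first $\lfloor r/2\rfloor+1$ vertices of a shortest path to another vertex of $Z$. Therefore $|Z|\leq 2n/(r+1)$.

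\medskip
\noindent
{\bf Recursion.} We process nonempty sets $U$ that are unions of cells and induce connected subgraphs, starting with $U=V(G)$.
\begin{itemize}
\item[i)] Find a vertex $c$ with the property in Lemma~\ref{lem:sep} by trying all vertices of $G$. If there is none, the procedure fails.
\item[ii)] Let $X$ be the union of the cells in $U$ that meet $N_G^\rho[c]$. For each of these cells, add to $H$ a shortest path in $G$ from its root to $c$.
\item[iii)] Add to $H$ a breadth-first search forest of $G[U]$ grown from $X$.
\item[iv)] Process the vertex set of each component of $G[U\setminus X]$.
\end{itemize}
The set $X$ is nonempty, since otherwise all of $U$ would lie in one component of $G-N_G^\rho[c]$. The components in iv) are unions of cells, because cells are connected. They avoid $N^\rho_G[c]$, so each has at most $|U|/2$ vertices. Thus the recursion has at most $1+\log n$ levels and runs in polynomial time. By Lemma~\ref{lem:sep}, it does not fail if $\rho\geq\tb(G)$.

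\medskip
\noindent
{\bf Surplus.} Each path added in ii) has length at most $\rho+r$. Hence $\dist_H(x,c)\leq\rho+2r$ for all $x\in X$. Let $P$ be a shortest path in $G$ between vertices $u$ and $v$. Let $U$ be the deepest set in the recursion that contains $V(P)$, with its vertex $c$ and its set $X$. Then $P$ contains a vertex $p\in X$, since otherwise $P$ would lie in a component of $G[U\setminus X]$. As $P$ lies in $G[U]$, the forest of iii) joins $u$ to $X$ by a path of length at most $\dist_G(u,p)$. Similarly, it joins $v$ to $X$ by a path of length at most $\dist_G(v,p)$. Consequently,
$$\dist_H(u,v)\leq\dist_G(u,p)+2(\rho+2r)+\dist_G(p,v)=\dist_G(u,v)+2\rho+4r.$$
We have $2\rho+4r\leq2(1+\eps)\rho$, and $r=0$ if $\eps\rho<2$.

\medskip
\noindent
{\bf Size.} The forest defining the cells has fewer than $n$ edges. The sets processed at one level are pairwise disjoint, so the forests of iii) have at most $n(1+\log n)$ edges in total. Every cell is used in ii) exactly once. If $|Z|=1$, then ii) contributes fewer than $n$ edges. Otherwise, since $r+1>\eps\rho/2$, it contributes at most
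$$(\rho+r)\frac{2n}{r+1}\leq \frac{4n}{\eps}+2n$$
edges. Altogether, $|E(H)|\leq n\log n+O(n+n/\eps)$.
\end{proof}

\section{Conclusions}
We have shown that $2\delta$ is the exact additive threshold for spanners of near-linear size in graphs of tree-length $\delta$, and that surplus $O(\delta)$ can be obtained with a linear number of edges, uniformly in $\delta$. Three finer questions remain open here.

First, we have not determined the exponent just below the threshold. The worst-case size of a $2\delta$-spanner lies between $n^{1+1/(\delta(2\delta+1))-o(1)}$ and $O(n^{1+1/\delta})$. Second, for fixed $\delta$ and strictly linear size, our results and those of~\cite{DDGY07} only place the best surplus between $2\delta$ and $4\delta$. Third, Dragan and Abu-Ata~\cite{DA14} also asked for a polynomial-time construction of an additive $(k-1)$-spanner with $O(n\log n)$ edges in graphs that have a tree $k$-spanner. Corollary~\ref{cor:tree} comes within a factor $1+o(1)$ and an additive constant of this surplus, and Theorem~\ref{thm:lower} shows that for odd $k\geq3$ no smaller surplus is possible. We do not know whether exactly $k-1$ can be achieved.

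\end{document}
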